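# The Poles of a Twisted Fourth Moment of the Riemann Zeta-Function

Claude

*Autonomous unpublished manuscript*

Let $A(s)=\sum_n\alpha_nn^{-s}$ be a Dirichlet polynomial, and put, for $\operatorname{Re}s>1$,
$$
Z_2(s;A)=\int_1^\infty\left|\zeta(\tfrac12+it)\right|^4\left|A(\tfrac12+it)\right|^2t^{-s}\,dt .
$$
Motohashi [12] proved that if $A$ is a sum over square-free integers with positive coefficients, then the continuation of $Z_2(s;A)$ has infinitely many simple poles on $\operatorname{Re}s=\frac12$. The case $A=1$ goes back to [10]. We give a short proof, in which positivity is relaxed to the condition that the coefficients be real with $A(0)A(1)\neq0$. Nothing is assumed about exceptional eigenvalues. The theorem is stated in Section 8.

The proof in [12] has two long parts. The first locates the possible poles, by means of Kloosterman sums at pairs of cusps, Kuznetsov's formula, and continuation in four complex variables. The second shows that infinitely many residues are non-zero. It evaluates a cubic moment of central $L$-values, using Kuznetsov's formula again, Estermann's functional equation, and an approximate functional equation. Both parts draw heavily on [11].

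We replace both by one identity in one variable $x$. It comes from integrating the square of an Eisenstein series along the ray $\{y(x+i):y>0\}$. Letting $x\to\infty$ gives the poles and their residues. Letting $x\to i$ shows that infinitely many residues are non-zero, because an explicit term of the identity then grows faster than the continuous spectrum and finitely many cusp forms would permit. Neither Kloosterman sums nor $L$-functions of cusp forms are needed.

Several ingredients are due to others. The interpretation of the fourth moment as a period of a product of Eisenstein series was proposed by Michel and Venkatesh [9, Section 4.5]; see also Reznikov [15]. Nelson [13] made it rigorous in great generality, by a deformation argument which produces fifteen degenerate terms. Averaging over rays underlies the Poincaré series of Good [5] and of Diaconu and Goldfeld [3]. Other treatments of the fourth moment without sums of Kloosterman sums are in [2] and [18]. Removing growth at the cusps with a differential operator is a known device, used for instance by Kudla and Rallis [8]. Sarnak [16] and Bernstein and Reznikov [1] studied triple products by complex continuation. The observation that finitely many logarithmic singularities cannot add up to a power singularity is familiar from the conformal bootstrap; cf. [14].

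The contribution of this note is the non-vanishing argument of Section 8, together with an elementary derivation of the one identity that it needs. For non-constant $A$ we know of no earlier proof of the theorem other than [12].

**Convention.** *The $\alpha_n$ are real, and vanish unless $n$ divides a fixed square-free integer $q$. Implied constants may depend on $A$, $q$, and fixed parameters such as $\varepsilon$. We write $z=X+iy$, $\Delta=-y^2(\partial_X^2+\partial_y^2)$, $d\mu=dX\,dy/y^2$, and $\xi(s)=\pi^{-s/2}\Gamma(\frac s2)\zeta(s)$. The divisor function $d(\cdot)$ is zero off the integers.*

&nbsp;

**1.** We first list the classical facts to be used. Besides $\xi(s)=\xi(1-s)$, we need the bounds
$$
\int_0^T|\zeta(\tfrac12+it)|^4dt\ll T^{1+\varepsilon}\quad(T\ge1),\qquad
\zeta(\tfrac12+it)\ll(1+|t|)^{\frac16+\varepsilon},\qquad
\frac1{\zeta(1+it)}\ll(1+|t|)^\varepsilon \tag{1.1}
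$$
from [17, Chapters VII, V, III].

Put
$$
\Phi(a,b;x)={}_2F_1\left(\tfrac a2,\tfrac b2;\tfrac12;-x^2\right),\qquad
\phi_u(x)=\Phi(u,1-u;x),\qquad h_v(x)=\Phi(v,v;x),
$$
and $D=-\partial_x(1+x^2)\partial_x$. Then $\phi_u$ is the even solution of $D\phi=u(1-u)\phi$ with $\phi(0)=1$. The function $h_v$ is entire in $v$. Euler's transformation and the expansion at infinity [4, Chapter II] give
$$
h_v(x)=(1+x^2)^{\frac12-v}h_{1-v}(x),\qquad h_v(x)\ll x^{-\operatorname{Re}v}\log x\quad(x\ge2), \tag{1.2}
$$
the bound being locally uniform in $v$.

We use three integrals [6, 6.699.4, 6.576.4, 7.511]. For real $x$ and $\operatorname{Re}a,\operatorname{Re}b>0$,
$$
4\int_0^\infty K_{\frac{a-b}2}(2\pi y)\cos(2\pi xy)\,y^{\frac{a+b}2-1}dy=\pi^{-\frac{a+b}2}\Gamma(\tfrac a2)\Gamma(\tfrac b2)\Phi(a,b;x). \tag{1.3}
$$
For $\operatorname{Re}s>0$,
$$
\int_0^\infty K_0(y)^2y^{s-1}dy=2^{s-3}\frac{\Gamma(\frac s2)^4}{\Gamma(s)}. \tag{1.4}
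$$
For $\frac12\le\operatorname{Re}u<\operatorname{Re}s<1$,
$$
\hat\phi_u(s):=\int_0^\infty\phi_u(x)x^{-s}dx
=\frac{\sqrt\pi\,\Gamma(\frac{1-s}2)\Gamma(\frac{s-u}2)\Gamma(\frac{s+u-1}2)}{2\,\Gamma(\frac s2)\Gamma(\frac u2)\Gamma(\frac{1-u}2)}. \tag{1.5}
$$

If $\operatorname{Re}u=\frac12$ and $\operatorname{Re}s=\beta\in(\frac12,1)$, Stirling's formula bounds the last quotient by a constant times $|u|^{1/2}\exp\left(-\frac\pi2\max(0,|\operatorname{Im}s|-|\operatorname{Im}u|)\right)$. By Mellin inversion,
$$
\phi_u(x)\ll|u|^{\frac32}x^{\beta-1}\qquad(x>0). \tag{1.6}
$$
The same holds for any fixed $u\in(\frac12,\beta)$.

&nbsp;

**2.** Next we recall the spectral theory of $\varGamma=\varGamma_0(q)$. The completed Eisenstein series of the full modular group is
$$
E^*(z,s)=\xi(2s)y^s+\xi(2-2s)y^{1-s}+4\sqrt y\sum_{k,l\ge1}(k/l)^{s-\frac12}K_{s-\frac12}(2\pi kly)\cos(2\pi klX). \tag{2.1}
$$
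It is regular at $s=\frac12$, where its constant term becomes $\sqrt y\,(\log y+\text{const})$.

Since $q$ is square-free, the cusps of $\varGamma$ correspond to the divisors $w$ of $q$. As scaling matrices we take the Atkin–Lehner matrices
$$
\sigma_w=\frac1{\sqrt w}\begin{pmatrix}wa&b\\ qc&wd\end{pmatrix},\qquad a,b,c,d\in\mathbb Z,\quad \det\sigma_w=1 .
$$
They normalize $\varGamma$, and $z\mapsto-1/(qz)$ is one choice of $\sigma_q$. For $n\mid q$ put $n_w=nw/(n,w)^2$; the map $n\mapsto n_w$ is an involution of the divisors of $q$. The matrix $\operatorname{diag}(n,1)\,\sigma_w\operatorname{diag}(n_w,1)^{-1}$ is a scalar multiple of an element of $\mathrm{SL}(2,\mathbb Z)$, and so
$$
E^*(n\sigma_wz,s)=E^*(n_wz,s). \tag{2.2}
$$
The Eisenstein series of $\varGamma$ at the cusp $\sigma_w\infty$ is
$$
E_w(z,s)=\frac1{\xi(2s)}\prod_{p\mid q}(p^{2s}-1)^{-1}\sum_{n\mid q}\mu(q/n)\,n^sE^*(n_wz,s). \tag{2.3}
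$$
For $w=1$ this is Möbius inversion in the defining series. The general case follows from (2.2), since $E_w(z,s)=E_1(\sigma_w^{-1}z,s)$.

Let $\{\psi_j\}$ be an orthonormal basis of Maass cusp forms, with eigenvalues $\lambda_j=u_j(1-u_j)$. We take $u_j\in\frac12+i[0,\infty)$, apart from at most finitely many $u_j\in(\frac12,1)$. The number of $\lambda_j\le T$ is $O(T)$, and the residual spectrum consists of the constants [7, Chapters 7 and 11].

Let $G$ be smooth and $\varGamma$-invariant, with $G$ and $\Delta G$ bounded and $\langle G,1\rangle=0$. The spectral theorem [7, Theorem 7.3] states that
$$
G(z)=\sum_j\langle G,\psi_j\rangle\psi_j(z)+\frac1{4\pi i}\sum_{w\mid q}\int_{(\frac12)}\langle G,E_w(\cdot,u)\rangle E_w(z,u)\,du, \tag{2.4}
$$
with absolute and locally uniform convergence.

We shall need a crude bound for the terms. Let $f$ be $\psi_j$ with $u=u_j$, or $E_w(\cdot,u)$ with $\operatorname{Re}u=\frac12$. At each cusp the constant term of $f$ is $O(\sqrt y)$, and the rest of its Fourier expansion satisfies
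$$
\sqrt y\sum_{m\ne0}\varrho(m)K_{u-\frac12}(2\pi|m|y)e^{2\pi imX}\ll|u|^4y^{-\frac52}. \tag{2.5}
$$
Indeed, $\varrho(m)\ll|mu|e^{\pi|u|/2}$, by [7, Theorem 3.2] for cusp forms and by (1.1), (2.1)–(2.3) for Eisenstein series. Also, by Stirling's formula,
$$
K_{u-\frac12}(y)=\frac1{2\pi i}\int_{(3)}2^{s-2}\Gamma\left(\tfrac{s+u-1/2}2\right)\Gamma\left(\tfrac{s-u+1/2}2\right)y^{-s}ds\ll|u|^3e^{-\pi|u|/2}y^{-3}.
$$

&nbsp;

**3.** For a function $f$ on the upper half-plane and real $x$, put
$$
\mathcal Pf(x)=\int_0^\infty f(y(x+i))\frac{dy}y .
$$
In the coordinates $(x,y)$, with $\delta=y\partial_y$ taken at fixed $x$, we have $\Delta=D-\delta(\delta-2x\partial_x-1)$. Therefore
$$
\mathcal P\Delta f=D\mathcal Pf, \tag{3.1}
$$
provided that $f$ and its derivatives with respect to $\delta$ and $\partial_x$ are $O(\min(y,1/y)^{\varepsilon})$, locally uniformly in $x$. In particular, the even part of $\mathcal P\psi_j$ is $\mathcal P\psi_j(0)\,\phi_{u_j}$.

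For $\varGamma$-invariant $f$, let $f_\infty$ and $f_0$ be its constant terms at $\infty$ and $0$, regarded as functions on the half-plane. Thus $f_\infty$ depends only on $y$. The function $f_0$ depends only on $\operatorname{Im}(-1/(qz))$, which on our ray equals $1/(qy(1+x^2))$. We put
$$
f^\flat=f-f_\infty-f_0 .
$$
For the eigenfunctions in (2.4), the bound (2.5) gives, locally uniformly in $x$,
$$
f^\flat(y(x+i))\ll|u|^4\min(y,1/y)^{\frac12}. \tag{3.2}
$$

Now let $f(z)=E^*(nz,u)$ with $n\mid q$ and $\operatorname{Re}u=\frac12$, and restrict all functions to the ray. Following Hecke, we consider
$$
\int_1^\infty(f-f_\infty)y^{\omega-1}dy+\int_0^1(f-f_0)y^{\omega-1}dy+\int_1^\infty f_\infty y^{\omega-1}dy+\int_0^1f_0y^{\omega-1}dy. \tag{3.3}
$$
The first two integrals are entire in $\omega$, and the last two continue to rational functions. By partial integration, (3.3) is $O(1/|\omega|)$ at infinity in vertical strips.

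The continued integrals of $y^{a+\omega-1}\log^ky$ over $(0,1)$ and over $(1,\infty)$ add up to zero. Hence (3.3) equals the absolutely convergent integral $\int_0^\infty g\,y^{\omega-1}dy$, where
$$
g=\begin{cases}f-f_\infty&\text{if }\operatorname{Re}\omega>\frac12,\\ f^\flat&\text{if }|\operatorname{Re}\omega|<\frac12,\\ f-f_0&\text{if }\operatorname{Re}\omega<-\frac12.\end{cases} \tag{3.4}
$$
For large $\operatorname{Re}\omega$ we integrate (2.1) termwise by (1.3). This identifies (3.3) with
$$
n^{-\omega}\xi(\omega+u)\,\xi(\omega+1-u)\,\Phi(\omega+u,\omega+1-u;x). \tag{3.5}
$$
Taking $\omega=0$ and using (2.3), we get
$$
\mathcal P\big(E_w(\cdot,u)^\flat\big)(x)=\frac{\xi(u)^2}{\xi(2u)}\prod_{p\mid q}(p^u+1)^{-1}\,\phi_u(x). \tag{3.6}
$$

&nbsp;

**4.** We introduce
$$
F(z)=\sum_n\alpha_nn^{-\frac12}E^*(nz,\tfrac12),\qquad
P=\mathcal P\left(F^2-(F_\infty)^2-(F_0)^2\right).
$$
The function to which $\mathcal P$ is applied is $O(\min(y,1/y)^{1-\varepsilon})$, and so are all its derivatives with respect to $\delta$ and $\partial_x$. We shall compute $P$ in two ways.

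By (3.5), the three Mellin transforms (3.4) attached to $F$ are given, at $\omega=v-\frac12$, by
$$
M(v)=A(v)\xi(v)^2h_v(x).
$$
We apply Parseval's formula to each term on the right of the identity
$$
F^2-(F_\infty)^2-(F_0)^2=2(F-F_\infty)(F-F_0)-(F^\flat)^2 .
$$
The result is
$$
P(x)=\frac1{2\pi i}\left(2\int_{(2)}-\int_{(\frac12)}\right)M(v)M(1-v)\,dv .
$$
The integrand is $O(|v|^{-2})$ at infinity, so the first contour may be moved to $(\frac12)$. The only pole crossed is $v=1$.

For $v=\frac12+it$, inserting $K_0(y)=\int_0^\infty e^{-y\cosh b}db$ into (1.3) gives
$$
\pi^{-v}\Gamma(\tfrac v2)^2h_v(x)=2(2\pi)^{-v}\Gamma(v)J(t,x),\qquad
J(t,x)=\sum_\pm\int_0^\infty(\cosh b\pm ix)^{-\frac12-it}db. \tag{4.1}
$$
Since $|\Gamma(v)|^2=\pi/\cosh\pi t$ and the $\alpha_n$ are real, we arrive at

**Lemma 1.** *We have $P=W+R$, where*
$$
W(x)=\frac2\pi\int_0^\infty|\zeta(\tfrac12+it)|^4|A(\tfrac12+it)|^2\,\frac{J(t,x)J(-t,x)}{\cosh\pi t}\,dt, \tag{4.2}
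$$
$$
R(x)=2\operatorname*{Res}_{v=1}\,A(v)A(1-v)\,\xi(v)^4h_v(x)h_{1-v}(x). \tag{4.3}
$$

&nbsp;

**5.** The second computation is spectral. By (2.1) and (2.2),
$$
F(\sigma_wz)=\sqrt y\,\Big\{a_w\log y+a_w'+4\sum_{m\ge1}b_w(m)K_0(2\pi my)\cos(2\pi mX)\Big\}, \tag{5.1}
$$
where $a_w,a'_w$ are constants and $b_w(m)=\sum_n\alpha_n(n_w/n)^{1/2}d(m/n_w)$.

For a polynomial $Q$ we have $\Delta(yQ(\log y))=-y(Q'+Q'')(\log y)$. Thus $\Delta^3$ annihilates the square of the constant term in (5.1). It follows that $\Delta^3(F^2)$ and all its derivatives decay exponentially at every cusp. We put
$$
G=\Delta^4(F^2).
$$
By Green's formula, $\langle G,1\rangle=0$ and $\langle G,\psi_j\rangle\ll\lambda_j^{-B}$ for every $B$. In particular (2.4) applies. Since $\Delta^4$ annihilates $(F_\infty)^2$ and $(F_0)^2$, we also have, by (3.1),
$$
\mathcal PG=D^4P. \tag{5.2}
$$

To find the Eisenstein coefficients of $G$, we unfold for large $\operatorname{Re}s$, insert (5.1), integrate by parts in $y$, and use (1.4):
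$$
\int_{\varGamma\backslash\mathcal H}G(z)E_w(z,s)\,d\mu=(s(1-s))^4\,\frac{\Gamma(\frac s2)^4}{\pi^s\Gamma(s)}\sum_{m\ge1}\frac{b_w(m)^2}{m^s}. \tag{5.3}
$$
For $k,l\mid q$ we have
$$
\sum_{m\ge1}\frac{d(m/k)\,d(m/l)}{m^s}=[k,l]^{-s}\,\frac{\zeta(s)^4}{\zeta(2s)}\prod_{p\,\mid\, kl/(k,l)^2}\frac2{1+p^{-s}} .
$$
This follows on comparing Euler factors, since $\sum_{j\ge0}(j+1)^2T^j=(1+T)(1-T)^{-3}$ and $\sum_{j\ge0}(j+1)(j+2)T^j=2(1-T)^{-3}$.

Hence (5.3) is $(s(1-s))^4\xi(s)^4/\xi(2s)$ times a meromorphic function which is bounded on $\operatorname{Re}s=\frac12$. For $\operatorname{Re}u=\frac12$, its value at $s=1-u$ is $\langle G,E_w(\cdot,u)\rangle$. In view of (3.6), we may therefore write
$$
\frac12\sum_{w\mid q}\langle G,E_w(\cdot,u)\rangle\,\mathcal P\big(E_w(\cdot,u)^\flat\big)=(u(1-u))^4e(u)\,\phi_u ,
$$
where $e$ is meromorphic on $\mathbb C$, regular on $\operatorname{Re}u=\frac12$, and
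$$
e(\tfrac12+ir)\ll\frac{|\xi(\frac12+ir)|^6}{|\xi(1+2ir)|^2}\ll\frac{\exp(-\frac\pi2|r|)}{(1+|r|)^{3/2}}\cdot\frac{|\zeta(\frac12+ir)|^6}{|\zeta(1+2ir)|^2}.
$$
By (1.1), the integral of the last quotient over $|r|\le T$ is $O(T^{4/3+\varepsilon})$. As $\frac43<\frac32$,
$$
\int_{-\infty}^\infty|e(\tfrac12+ir)|\exp(\tfrac\pi2|r|)\,dr<\infty. \tag{5.4}
$$

For the cusp forms we collect equal eigenvalues, putting
$$
C(u)=\sum_{j:\,u_j=u}\lambda_j^{-4}\langle G,\psi_j\rangle\,\mathcal P\psi_j(0).
$$
By (3.2), $\sum_u|C(u)||u|^B<\infty$ for every $B$. Define, for $x>0$,
$$
S(x)=\sum_uC(u)\phi_u(x)+\frac1{2\pi i}\int_{(\frac12)}e(u)\phi_u(x)\,du. \tag{5.5}
$$
By (1.6) this converges locally uniformly, and it still does so when any power of $u(1-u)$ is inserted.

Now subtract from (2.4) its constant terms at $\infty$ and $0$, apply $\mathcal P$, and take the even part in $x$. Termwise integration is justified by (3.2). Since $G(-\bar z)=G(z)$, the left side is already even, and we obtain $\mathcal PG^\flat=D^4S$ in the sense of distributions on $x>0$.

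The function $G_\infty$ decays exponentially as $y\to\infty$, and it is $O(\sqrt y)$ by (2.4). So $\mathcal PG_\infty$ converges, and it does not depend on $x$. The same holds for $\mathcal PG_0$, because $dy/y$ is invariant under $y\mapsto1/(qy(1+x^2))$. By (5.2), then, $D^4(P-S)$ is constant. Thus $H=P-S$ satisfies
$$
D^5H=0 .
$$

The only finite singular points of this differential equation are $\pm i$. Hence $H$ is a classical solution, and it extends analytically to the real axis and to the disc $|x|<1$. Any solution of $D^kH=0$ satisfies
$$
H(x)=H(0)+\int_0^x\Big\{H'(0)-\int_0^a(DH)(b)\,db\Big\}\frac{da}{1+a^2}.
$$
Induction on $k$ now shows that, for some polynomial $Q$,
$$
H(x)=Q(\log x)+O(x^{-1+\varepsilon})\quad(x\ge1),\qquad H(i\rho)\ll\log\frac2{1-\rho}\quad(0\le\rho<1). \tag{5.6}
$$
Together with Lemma 1, this gives the identity announced in the introduction.

**Lemma 2.** *For $x>0$,*
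$$
W(x)+R(x)=H(x)+S(x), \tag{5.7}
$$
*where $H$ extends holomorphically to $|x|<1$ and satisfies (5.6).*

&nbsp;

**6.** We now let $x\to\infty$, and first relate $W$ to $Z_2(s;A)$. Let $t,x\ge1$ and $v=\frac12+it$. For $\eta>0$ we have
$$
(1-i\eta)^{-v}=e^{-t\eta}+O\left(t^{-1}e^{-t\eta/3}+e^{-t/2}(1+\eta)^{-\frac12}\right). \tag{6.1}
$$
Indeed, the left side has modulus $(1+\eta^2)^{-1/4}e^{-t\arctan\eta}$, which settles the case $\eta\ge1$. For $\eta\le1$, the exponents $-v\log(1-i\eta)$ and $-t\eta$ differ by $O(\eta+t\eta^2)$, and both have real part at most $-t\eta/2$.

Multiply the integrands of $J$ in (4.1) by $(ix)^v$, which has modulus $\sqrt x\,e^{-\pi t/2}$, and put $\eta=(\cosh b)/x$. The integrand with the plus sign becomes $(1-i\eta)^{-v}$. The other becomes $O(e^{-\pi t/2}(1+\eta)^{-1/2})$. Integration in $b$ gives
$$
(ix)^vJ(t,x)=K_0(t/x)+O\left(t^{-1}K_0\big(\tfrac t{3x}\big)+e^{-t/2}\log2x\right).
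$$
Since $J(-t,x)=\overline{J(t,x)}$ and $K_0(t/x)\le K_0(\frac t{3x})\ll\log 2x$, it follows that
$$
\frac{J(t,x)J(-t,x)}{\cosh\pi t}=\frac2x\left\{K_0(t/x)^2+O\left(t^{-1}K_0\big(\tfrac t{3x}\big)^2+e^{-t/2}\log^22x\right)\right\}.
$$
By (1.4) we then have, locally uniformly in $\operatorname{Re}s>0$,
$$
\int_1^\infty\frac{J(t,x)J(-t,x)}{\cosh\pi t}\,x^{-s}dx=2^{s-2}\frac{\Gamma(\frac s2)^4}{\Gamma(s)}\,t^{-s}+O\left(t^{-1-\operatorname{Re}s}\right).
$$
Here extending the main term to $0<x<1$ has cost only $O(e^{-t})$, and the error term is holomorphic in $s$.

For $0\le t\le1$ we use the trivial bound $J(\pm t,x)\ll x^{-1/2}\log2x$. Inserting these estimates into (4.2) and using the first bound of (1.1), we find

**Lemma 3.** *The difference*
$$
\int_1^\infty W(x)x^{-s}dx-\frac{2^{s-1}\Gamma(\frac s2)^4}{\pi\,\Gamma(s)}\,Z_2(s;A),
$$
*defined for $\operatorname{Re}s>1$, extends holomorphically to $\operatorname{Re}s>0$.*

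&nbsp;

**7.** We apply the same transform to the other terms of (5.7). By (1.2), $R(x)\ll x^{-1}\log^22x$ for $x\geq1$, so the transform of $R$ is holomorphic for $\operatorname{Re}s>0$. By (5.6), that of $H$ is holomorphic there except for a possible pole at $s=1$.

Let $\beta_0<1$ be the largest of $\frac12$ and the numbers $\operatorname{Re}u_j$. By (1.6), $\int_1^\infty S(x)x^{-s}dx$ is holomorphic for $\operatorname{Re}s>\beta_0$, and $\int_0^1S(x)x^{-s}dx$ is holomorphic for $\operatorname{Re}s<1$. In the common strip their sum is
$$
\sum_uC(u)\hat\phi_u(s)+V(s),\qquad V(s)=\frac1{2\pi i}\int_{(\frac12)}e(u)\hat\phi_u(s)\,du. \tag{7.1}
$$
We continue $\hat\phi_u(s)$ by the right side of (1.5), and put
$$
\gamma(s)=\sqrt\pi\,\frac{\Gamma(s-\frac12)}{\Gamma(\frac s2)^2}.
$$
For $s$ in a compact subset of $0<\operatorname{Re}s<1$ and large $u$ on $(\frac12)$, Stirling's formula gives $\hat\phi_u(s)\ll1$. So the series in (7.1) is meromorphic in that strip. At a point $s=u=\frac12+i\kappa$ with $\kappa>0$ it has at most a simple pole, with residue $\gamma(u)C(u)$.

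It remains to continue $V$. Let $0<\operatorname{Re}s<1$ and $s\neq\frac12$. As a function of $u$ in $0<\operatorname{Re}u<1$, $\hat\phi_u(s)$ has poles only at $u=s$ and $u=1-s$, with residues $-\gamma(s)$ and $\gamma(s)$ respectively.

Given $T$, bend the part $|\operatorname{Im}u|<T$ of the contour to the right, so slightly that no pole of $e$ is met. Call the new contour $\mathcal L$. For $s$ between the two contours,
$$
V(s)=e(s)\gamma(s)+\frac1{2\pi i}\int_{\mathcal L}e(u)\hat\phi_u(s)\,du .
$$
The last integral is holomorphic near the segment $\operatorname{Re}s=\frac12$, $|\operatorname{Im}s|<T$. Thus $V$ continues across the critical line, and has no pole on it except possibly $s=\frac12$.

With $s$ just to the left of the line we straighten the contour again, and get
$$
V(s)=\big(e(s)+e(1-s)\big)\gamma(s)+\frac1{2\pi i}\int_{(\frac12)}e(u)\hat\phi_u(s)\,du .
$$
This is meromorphic for $0<\operatorname{Re}s<\frac12$. The gamma factor in Lemma 3 has neither zeros nor poles in $\operatorname{Re}s>0$, so we have proved

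**Lemma 4.** *The function $Z_2(s;A)$ continues meromorphically to $\operatorname{Re}s>0$. At $u=\frac12+i\kappa$, $\kappa>0$, it has at most a simple pole, with residue*
$$
2^{1-u}\pi^{\frac32}\,\frac{\Gamma(u)\Gamma(u-\frac12)}{\Gamma(\frac u2)^6}\,C(u).
$$
*In particular, $u$ is a pole if and only if $C(u)\ne0$.*

&nbsp;

**8.** Finally we let $x\to i$. Suppose that $C(\frac12+i\kappa)\ne0$ for only finitely many $\kappa>0$. Since only finitely many $u_j$ are real, the series in (5.5) is then a finite sum. We shall deduce that $A(0)A(1)=0$.

To this end we continue each term of (5.7) to the disc $|x|<1$, and estimate it at $x=i\sin\theta$ as $\theta$ increases to $\frac\pi2$. Put $L=\log(1/\cos\theta)$. For $H$ the work is already done: by (5.6),
$$
H(i\sin\theta)\ll L. \tag{8.1}
$$

Consider $W$. For $|x|<1$ we have $|\cosh b\pm ix|\ge\cosh b-|x|$ and $|\arg(\cosh b\pm ix)|\le\arcsin|x|$. Hence $J(t,x)$ is holomorphic in the disc, and is $O(\exp(|t|\arcsin|x|))$ on compact subsets. As $\arcsin|x|<\frac\pi2$, the integral (4.2) is holomorphic there too.

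At $x=i\sin\theta$ the numbers $\cosh b\pm ix$ are positive. So, uniformly in real $t$,
$$
|J(t,i\sin\theta)|\le2\int_0^\infty(\cosh b-\sin\theta)^{-\frac12}db\ll L ,
$$
and consequently
$$
W(i\sin\theta)\ll L^2. \tag{8.2}
$$

Consider $S$. Let $\operatorname{Re}u=\frac12$ or $\frac12<u<1$, and put $r=\operatorname{Im}u$. As a power series in $-x^2$, $\phi_u$ has positive coefficients. Thus $|\phi_u(x)|\le\phi_u(i|x|)$ in the disc, and the function
$$
Y(\theta)=\sqrt{\cos\theta}\;\phi_u(i\sin\theta)
$$
is positive. The differential equation of $\phi_u$ becomes
$$
Y''=\left(u(1-u)-\frac14-\frac1{4\cos^2\theta}\right)Y\le r^2Y,\qquad Y(0)=1,\quad Y'(0)=0 .
$$
Therefore
$$
Y(\theta)-\cosh r\theta=\int_0^\theta\frac{\sinh r(\theta-b)}r\,(Y''-r^2Y)(b)\,db\le0,
$$
where the kernel is read as $\theta-b$ if $r=0$. It follows that $|\phi_u(x)|\le(1-|x|^2)^{-1/4}\exp(\frac\pi2|r|)$. By (5.4) and our supposition, $S$ is holomorphic in the disc, and
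$$
S(i\sin\theta)\ll(\cos\theta)^{-\frac12}. \tag{8.3}
$$

The remaining term $R$ is holomorphic in the disc by (4.3). By Euler's transformation in (1.2),
$$
R(i\sin\theta)=\frac2{\cos\theta}\operatorname*{Res}_{v=1}\,A(v)A(1-v)\,\xi(v)^4\,h_{1-v}(i\sin\theta)^2\,e^{2L(v-1)} .
$$
For $|v-1|\le\frac14$, the coefficient of $x^{2k}$ in $h_{1-v}(x)$ is at most $(\frac18)_k^2/((\frac12)_k\,k!)\ll(k+1)^{-5/4}$ in modulus. So $h_{1-v}(i\sin\theta)$ is bounded for these $v$, uniformly in $\theta$. By Cauchy's estimate, so is each of its Taylor coefficients at $v=1$. Moreover $h_0=1$, and $\xi$ has a simple pole at $1$ with residue $1$. Hence
$$
R(i\sin\theta)=\frac1{\cos\theta}\left(\frac83A(0)A(1)L^3+O(L^2)\right). \tag{8.4}
$$

The identity (5.7) holds for $0<x<1$, and therefore throughout the disc. By (8.1)–(8.3) it gives $R(i\sin\theta)\ll(\cos\theta)^{-1/2}$. This is compatible with (8.4) only if $A(0)A(1)=0$. Lemma 4 now yields the

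**Theorem.** *Let $A$ be a Dirichlet polynomial with real coefficients supported on square-free integers, and suppose that $A(0)A(1)\ne0$. Then $Z_2(s;A)$ is meromorphic for $\operatorname{Re}s>0$ and has infinitely many simple poles on the line $\operatorname{Re}s=\frac12$.*

If the $\alpha_n$ are non-negative and not all zero, then $A(0)$ and $A(1)$ are positive. So the theorem of [12] is included.

**Remark 1.** The paper [12] also treats general weights in the mean value, and continues $Z_2(s;A)$ to the whole plane. Neither is needed for the theorem, and we have not reproved them.

**Remark 2.** The factor $A(0)A(1)$ in (8.4) plays the role of the sum over $c,d$ in [12, (36.6)]. The two agree for $A=1$ but not in general. A reader comparing them should note that the Euler factor at $p\mid c$ of the series [12, (35.11)] is $(p^{-s-1}-p^{-1})(1-p^{-s-1})^{-2}$, which differs from the factor printed in [12, (35.14)]. No formula of [12] has been used above.

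&nbsp;
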